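\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sp}{\Omega_p}
\newcommand{\Sq}{\Omega_q}
\newcommand{\vh}{{\mathbf h}}

\title[Poisson statistics, one point at a time]{Poisson statistics for
Chinese remainder sets, one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 11N69, Secondary 11K36}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Granville and Kurlberg for a
subset of $\Z/q\Z$, built from subsets modulo primes by the Chinese
remainder theorem, to have Poisson spacings. The correlations are
evaluated one variable at a time, and the only counting needed is the
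trivial bound for $\sum_{m\le M}\gcd(d,m)$. The proof gives a power
saving for the correlations, and shows that the hypothesis on the size
of the sets in the original criterion can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The integers coprime to $30$ are separated by the gaps
$6,4,2,4,2,4,6,2$, repeated periodically. What do the gaps look like if
$30$ is replaced by a modulus $q$ for which the average gap
$q/\phi(q)$ is large? Hooley \cite{Hooley2,Hooley3} showed in 1965
that, after rescaling, they resemble the gaps between points dropped at
random on a line: consecutive gaps become independent and exponentially
distributed. Kurlberg and Rudnick \cite{KR,K2} found the same law for
the squares modulo an integer with many prime factors.

Membership of either set can be tested separately at each prime
dividing $q$. Granville and Kurlberg \cite{GK} proved that any set of
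this kind obeys the same law, provided that it looks random enough
modulo each prime. Our purpose is to give a simpler proof of their
theorem.

To state it, take a non-empty set $\Sp\subset\Z/p\Z$ for every prime
$p$. For squarefree $q$, let $\Sq$ consist of the classes modulo $q$
that reduce into $\Sp$ for every $p\mid q$. Its density
$r_q=|\Sq|/q$ and its mean gap $s_q=1/r_q$ are multiplicative in $q$.
List the positive integers that lie in $\Sq$ as $x_1<x_2<\cdots$. The
spacings {\sl become Poisson distributed} if, for all $m\ge1$ and
$t_1,\dots,t_m\ge0$, the proportion\footnote{This count allows the gaps
to wrap around modulo $q$. Forbidding that changes the proportion by
$O(m/|\Sq|)$, which is negligible in Theorem~\ref{thm:main}: by
\eqref{eq:size} with $k=3$ we have $|\Sp|\ge s_p$ for all large $p$, so
that $|\Sq|\gg s_q$.} of $j\in\{1,\dots,|\Sq|\}$ with
\[
x_{j+i}-x_{j+i-1}>t_is_q\qquad(1\le i\le m)
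\]
tends to $e^{-(t_1+\dots+t_m)}$ as $s_q\to\infty$.

For a finite set of integers $H$, put\footnote{When
$H=\{0,h_1,\dots,h_{k-1}\}$ this is the function $N_k(\vh,\Sq)$ of
\cite{GK}. It is unchanged by translating $H$, and depends only on the
classes that $H$ occupies modulo $q$.}
\[
N(H,q)=\#\{t\bmod q:\ t+h\in\Sq\text{ for all }h\in H\}.
\]
The Chinese remainder theorem gives $N(H,q)=\prod_{p\mid q}N(H,p)$.

\begin{thm}[Granville--Kurlberg]
\label{thm:main}
Suppose that for each $k\ge1$ there is an $\epsilon>0$ such that
\begin{equation}
\label{eq:hyp}
N(H,p)=r_p^k\,p\,\bigl(1+O_k((1-r_p)p^{-\epsilon})\bigr)
\end{equation}
for every prime $p$ and every set $H$ of $k$ integers that are distinct
modulo $p$. Then the spacings of $\Sq$ become Poisson distributed as
$s_q\to\infty$.
\end{thm}

\begin{rem}
Theorem~1 of \cite{GK} also assumes that $s_p=p^{o(1)}$. We shall see
in \eqref{eq:size} that this follows from \eqref{eq:hyp}. A refinement
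in \cite[\S3.2]{GK} evaluates the $k$-level correlation when
\eqref{eq:hyp} is known only for sets of at most $k$ elements, assuming
that $s_p\ll p^{\lambda_k-\epsilon}$ for certain exponents $\lambda_k$.
Theorem~\ref{thm:corr} below gives that refinement too, with no
assumption on $s_p$.
\end{rem}

For the reduced residues $N(H,p)=p-k$, so \eqref{eq:hyp} holds with
$\epsilon=1$ and Hooley's theorem is a special case. Applications to
$d$-th powers and to the values of generic polynomials are given in
\cite{GK}. Arbitrary polynomials, for which \eqref{eq:hyp} may fail,
were treated by Kurlberg \cite{K3}.

To prove the theorem one averages $N(H,q)$ over sets $H$ of diameter
$O(s_q)$. The difficulty comes from the primes modulo which elements of
$H$ coincide, since there $N(H,p)$ is larger than usual. In \cite{GK}
all the elements vary at once. The product over $p\mid q$ is expanded
as a sum over $d\mid q$, and small $d$ are handled by a lattice point
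count. For large $d$ the tuples are classified by the common factors of
$d$ with each of their differences, and the classes are counted, after
a careful reordering of the variables, in several ranges.

We let only one element $n$ vary. The coincidences that involve $n$
then cost at most $\sum_h\gcd(d,n-h)$, where $h$ runs over the other
elements, and this is easy to sum over $n$. No classification of tuples
is needed, and a single estimate covers every $d>1$.

Several ingredients are borrowed. The expansion into periodic terms of
mean zero, the use of Rankin's trick, and the bound for the final Euler
product are as in \cite{GK}, which builds on \cite{KR}. The idea of
adding one point at a time is taken from Pintz's proof \cite{Pintz} of
Gallagher's theorem \cite{Gallagher} on the mean of the singular
series. Pintz, like Ford \cite{Ford} before him, discards all but the
very smallest primes by a pointwise estimate. That step uses local
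factors which are typically $1+O(p^{-2})$, and is not available under
\eqref{eq:hyp}. Bounding a product over differences by a sum of powers
is also a familiar device; see for instance \cite[\S9]{GT}.

Section~\ref{sec:background} recalls the standard passage from
correlations to spacings. All of the arithmetic is in
section~\ref{sec:correlations}.

\section{Background on Poisson statistics}
\label{sec:background}

For $k\ge2$ and a bounded set $X\subset[0,\infty)^{k-1}$, the
{\sl $k$-level correlation} of $\Sq$ is
\[
R_k(X,\Sq)=\frac1{|\Sq|}
\sum_{\substack{\vh\in s_qX\cap\Z^{k-1}\\
0,h_1,\dots,h_{k-1}\text{ distinct}}}
N(\{0,h_1,\dots,h_{k-1}\},q).
\]
By a {\sl rectangle} we mean a product of bounded subintervals of
$[0,\infty)$. The length of an interval $I$ is written $|I|$.

We use the method of moments in the following textbook form
\cite[Theorem~6.10]{JLR}, where $(z)_b=z(z-1)\cdots(z-b+1)$. If a
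sequence of random vectors $(Z_1,\dots,Z_m)$ of non-negative integers
satisfies $\E\prod_i(Z_i)_{b_i}\to\prod_i\mu_i^{b_i}$ for all integers
$b_1,\dots,b_m\ge0$, then it converges in distribution to a vector of
independent Poisson variables with means $\mu_1,\dots,\mu_m$.

\begin{lem}
\label{lem:moments}
Suppose that $R_k(X,\Sq)\to\vol(X)$ as $s_q\to\infty$, for every
$k\ge2$ and every rectangle $X$. Then the spacings of $\Sq$ become
Poisson distributed.
\end{lem}

\begin{proof}
Choose $j$ uniformly from $\{1,\dots,|\Sq|\}$, put
$Y_i=(x_{j+i}-x_j)/s_q$ for $i\ge1$, and let $Z(I)$ be the number of
$Y_i$ in $I$. Then $R_k(X,\Sq)$ is the expected number of ordered
$(k-1)$-tuples of distinct $Y_i$ that lie in $X$. So for disjoint
bounded intervals $I_1,\dots,I_m\subset(0,\infty)$ and
$k=1+b_1+\dots+b_m\ge2$,
\[
\E\prod_i(Z(I_i))_{b_i}
=R_k(I_1^{b_1}\times\dots\times I_m^{b_m},\Sq)
\longrightarrow\prod_i|I_i|^{b_i}.
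\]
Thus the $Z(I_i)$ converge jointly to the corresponding counts for a
Poisson process of rate $1$. Since $Y_i\le y$ if and only if
$Z((0,y])\ge i$, any event $\{Y_1\le y_1,\dots,Y_m\le y_m\}$ is
determined by the counts in finitely many disjoint intervals. Hence
$(Y_1,\dots,Y_m)$ converges in distribution to the first $m$ arrival
times of that process. The gaps $Y_1,Y_2-Y_1,\dots,Y_m-Y_{m-1}$
therefore converge to independent exponential variables of mean $1$.
\end{proof}

\section{Correlations via a gcd sum}
\label{sec:correlations}

In this section we fix $k\ge2$ and $\epsilon>0$, and assume
\eqref{eq:hyp} only for sets of size $1,\dots,k$. Put
\[
\eta=\min\Bigl(\epsilon,\frac1{k(k-1)}\Bigr).
\]
Constants may depend on $k$, $\epsilon$ and the constants in
\eqref{eq:hyp}, but never on $p$, $q$ or $H$.

\subsection{Two elementary estimates}

We first measure the effect of adding one point to $H$, modulo a single
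prime.

\begin{lem}
\label{lem:local}
Let $H\subset\Z$ satisfy $1\le|H|\le k-1$ and $N(H,p)\ne0$. Define
$e_p(n)$ for $n\in\Z$ by
\[
N(H\cup\{n\},p)=r_pN(H,p)\,(1+e_p(n)).
\]
Then $\sum_{n\bmod p}e_p(n)=0$ and, for some constant $C$,
\begin{equation}
\label{eq:local}
|e_p(n)|\le C(1-r_p)p^{-\eta}\prod_{h\in H}\gcd(p,n-h)^{1/(k-1)}.
\end{equation}
\end{lem}

\begin{proof}
Each $t$ counted by $N(H,p)$ has $t+n\in\Sp$ for exactly $r_pp$ classes
$n$. Hence $\sum_{n\bmod p}(1+e_p(n))=p$, which is the first claim.

If $r_p=1$ then $e_p$ vanishes. Otherwise $1-r_p\ge1/p$ and
$|e_p(n)|\le s_p\le p$. So, by enlarging $C$, we may assume that
$p\ge k$ and that the $O$-terms in \eqref{eq:hyp} are at most $1/2$ in
absolute value. Then $N(\{1,\dots,k\},p)$ is positive and at most
$2r_p^kp$. Being an integer, it is at least $1$, and so
\begin{equation}
\label{eq:size}
s_p\le(2p)^{1/k}\le2p^{1/(k-1)-\eta}.
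\end{equation}

If $p\mid n-h$ for some $h\in H$, then $N(H\cup\{n\},p)=N(H,p)$. Thus
$e_p(n)=s_p-1=(1-r_p)s_p$, and \eqref{eq:local} follows from
\eqref{eq:size}. If not, then $H$ and $H\cup\{n\}$ occupy $\ell$ and
$\ell+1$ classes modulo $p$, for some $\ell\le k-1$. Dividing the two
corresponding cases of \eqref{eq:hyp} gives
$e_p(n)\ll(1-r_p)p^{-\epsilon}$.
\end{proof}

As usual, $\tau(d)$ denotes the number of divisors of $d$.

\begin{lem}
\label{lem:gcd}
If $J$ is a set of at most $d$ consecutive integers in $[1,L]$, then
\[
\sum_{m\in J}\gcd(d,m)\le\tau(d)\min(d,L).
\]
\end{lem}

\begin{proof}
Let $M=\min(d,L)$. By periodicity if $M=d$, and trivially if $M=L$, the
sum is at most
\[
\sum_{1\le m\le M}\gcd(d,m)\le\sum_{c\mid d}c\,\lfloor M/c\rfloor
\le\tau(d)M.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The main step is to show that adding a point multiplies $N(H,q)$ by
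$r_q$ on average, however the points of $H$ are placed.

\begin{prop}
\label{prop:onepoint}
Let $L\ge s_q$, let $H\subset[0,L]$ be a set of integers with
$1\le|H|\le k-1$, and let $I\subset[0,L]$ be an interval. Then
\[
\sum_{n\in I\setminus H}N(H\cup\{n\},q)
=r_qN(H,q)\bigl(|I|+O(L^{1-\eta/4})\bigr).
\]
\end{prop}

\begin{proof}
We may assume that $N(H,q)\ne0$, as otherwise both sides vanish. Since
$I\setminus H$ is a disjoint union of at most $k$ intervals, we may
also assume that $I$ does not meet $H$. For $d\mid q$ put
\[
e_d(n)=\prod_{p\mid d}e_p(n),\qquad
a_d=\prod_{p\mid d}C(1-r_p)p^{-\eta}.
\]
Multiplying the definitions of the $e_p(n)$ over $p\mid q$ gives
\[
\sum_{n\in I}N(H\cup\{n\},q)
=r_qN(H,q)\sum_{d\mid q}\sum_{n\in I}e_d(n),
\]
and $d=1$ contributes $|I|+O(1)$ to the double sum.

Let $d>1$. Since $|H|\le k-1$, the bound \eqref{eq:local} yields
\[
|e_d(n)|\le a_d\prod_{h\in H}\gcd(d,n-h)^{1/(k-1)}
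\le a_d\sum_{h\in H}\gcd(d,n-h),
\]
the product being at most the largest of the gcds. By
Lemma~\ref{lem:local} and the Chinese remainder theorem, $e_d$ sums to
zero over any $d$ consecutive integers. Deleting complete periods from
$I$ leaves fewer than $d$ consecutive values of $n$. For each $h\in H$
the corresponding numbers $|n-h|$ are consecutive integers in $[1,L]$,
because $h\notin I$. So by Lemma~\ref{lem:gcd},
\[
\Bigl|\sum_{n\in I}e_d(n)\Bigr|\le k\,a_d\,\tau(d)\min(d,L)
\le k\,a_d\,\tau(d)\,d^{\eta/2}L^{1-\eta/2}.
\]

Summing over $d$, and using $1-r_p\le\log s_p$, we find that the terms
with $d>1$ contribute at most
\[
kL^{1-\eta/2}\prod_{p\mid q}\bigl(1+2C(1-r_p)p^{-\eta/2}\bigr)
\le kL^{1-\eta/2}\prod_{p\mid q}s_p^{2Cp^{-\eta/2}}.
\]
The exponent of $s_p$ is below $\eta/4$ once $p$ exceeds a constant,
and $s_p\le p$ for the remaining primes. The last product is therefore
$\ll s_q^{\eta/4}\le L^{\eta/4}$.
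\end{proof}

Iterating the proposition gives the correlations. The first assertion
of the next theorem, together with Lemma~\ref{lem:moments}, completes
the proof of Theorem~\ref{thm:main}.

\begin{thm}
\label{thm:corr}
Fix $k\ge2$, and assume \eqref{eq:hyp} for sets of size at most $k$.
Then for every rectangle $X\subset[0,\infty)^{k-1}$,
\begin{equation}
\label{eq:corr}
R_k(X,\Sq)=\vol(X)+O_X\bigl(s_q^{-\eta/4}\bigr).
\end{equation}
The same formula holds for any bounded $X\subset[0,\infty)^{k-1}$ whose
boundary has measure zero, with error $o(1)$ as $s_q\to\infty$. If $X$
is bounded and convex, the error is $O_X(s_q^{-\eta/(4k)})$.
\end{thm}

\begin{proof}
Let $X=I_1\times\dots\times I_{k-1}\subset[0,T]^{k-1}$ with $T\ge1$.
Apply Proposition~\ref{prop:onepoint} with $L=Ts_q$, $I=s_qI_{k-1}$ and
$H=\{0,h_1,\dots,h_{k-2}\}$. The sum over $h_{k-1}$ in the definition
of $R_k$ becomes
\[
N(H,q)\bigl(|I_{k-1}|+O_T(s_q^{-\eta/4})\bigr),
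\]
uniformly in $H$. As $N(H,q)\ge0$, the second factor can be taken
outside the remaining sums. We treat $h_{k-2},\dots,h_1$ in the same
way and end with $N(\{0\},q)=|\Sq|$. This proves \eqref{eq:corr}, with
a constant that depends on $X$ only through $T$.

For general $X$, tile $[0,\infty)^{k-1}$ by half-open cubes of side
$\rho\le1$, and let $V(\rho)$ be the total volume of those that meet
the boundary of $X$. Now $R_k$ is additive and monotone in $X$, so
applying \eqref{eq:corr} to the $O_X(\rho^{1-k})$ cubes that meet $X$
gives
\[
R_k(X,\Sq)-\vol(X)\ll_X V(\rho)+\rho^{1-k}s_q^{-\eta/4}.
\]
Take $\rho=s_q^{-\eta/(4k)}$, so that the last term equals $\rho$. If
the boundary has measure zero then $V(\rho)\to0$, and if $X$ is convex
then $V(\rho)\ll_X\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ford}
K.~Ford, \emph{Simple proof of Gallagher's singular series sum
estimate}, note dated 2007, arXiv:1108.3861.

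\bibitem{Gallagher}
P.~X. Gallagher, \emph{On the distribution of primes in short
intervals}, Mathematika \textbf{23} (1976), 4--9.

\bibitem{GK}
A.~Granville and P.~Kurlberg, \emph{Poisson statistics via the Chinese
remainder theorem}, Adv. Math. \textbf{218} (2008), 2013--2042.
References are to the version arXiv:math/0412135.

\bibitem{GT}
B.~Green and T.~Tao, \emph{The primes contain arbitrarily long
arithmetic progressions}, Ann. of Math. (2) \textbf{167} (2008),
481--547.

\bibitem{Hooley2}
C.~Hooley, \emph{On the difference between consecutive numbers prime to
$n$. II}, Publ. Math. Debrecen \textbf{12} (1965), 39--49.

\bibitem{Hooley3}
C.~Hooley, \emph{On the difference between consecutive numbers prime to
$n$. III}, Math. Z. \textbf{90} (1965), 355--364.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random graphs},
Wiley-Interscience, New York, 2000.

\bibitem{K2}
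P.~Kurlberg, \emph{The distribution of spacings between quadratic
residues. II}, Israel J. Math. \textbf{120} (2000), 205--224.

\bibitem{K3}
P.~Kurlberg, \emph{Poisson spacing statistics for value sets of
polynomials}, Int. J. Number Theory \textbf{5} (2009), 489--513.

\bibitem{KR}
P.~Kurlberg and Z.~Rudnick, \emph{The distribution of spacings between
quadratic residues}, Duke Math. J. \textbf{100} (1999), 211--242.

\bibitem{Pintz}
J.~Pintz, \emph{On the singular series in the prime $k$-tuple
conjecture}, preprint, 2010, arXiv:1004.1084.

\end{thebibliography}

\end{document}
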